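\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{uthm}{Theorem}
\numberwithin{equation}{section}
\def\Grass{\mathrm{Grass}}
\def\LA{\mathrm{LA}}
\def\GA{\mathrm{GA}}
\def\GCD{\mathrm{GCD}}
\def\Fl{\mathrm{Fl}}
\def\Fr{\mathrm{Fr}}
\def\Spec{\mathrm{Spec}\,}
\def\cO{\mathcal O}
\def\GG{\mathbb G}
\def\PP{\mathbb P}

\title{Singularities of the Hilbert function strata of vector spaces of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R=k[x,y]$, where $k$ is algebraically closed of any characteristic. The Grassmannian of $d$-dimensional spaces $V\subset R_j$ is stratified by the Hilbert function $H$ of $R/\overline V$, where $\overline V$ is the ancestor ideal. Iarrobino showed that the closure $X_H$ of a stratum is a union of strata, and that the variety $G(H)$ of graded ideals desingularizes it. He asked what its singularities are, and whether it is Cohen--Macaulay. When $H$ is eventually zero, we prove that $G(H)\to X_H$ is a rational resolution, and that $X_H$ is projectively normal and arithmetically Cohen--Macaulay in the Pl\"ucker embedding; in positive characteristic both varieties are globally $F$-regular (Theorem \ref{rational}). For all other $H$ we find the normalization and the non-normal locus of $X_H$, and decide whether $X_H$ is Cohen--Macaulay (Theorem \ref{classify}). All intersections of closures are reduced (Theorem \ref{split}).

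We apply these results to level algebras, to the simultaneous Waring problem, and to splitting loci of vector bundles on $\PP^1$. The main tool is one Frobenius splitting of a flag variety that is compatible with every Hilbert function.
\end{abstract}

\tableofcontents

\section{Introduction}
Section \ref{defs} recalls ancestor ideals and their Hilbert function strata. In Section \ref{main} we state our results and compare them with earlier work, and in Section \ref{frob} we collect the facts about Frobenius splitting that we use. Section \ref{closures} contains the proofs. We encode graded ideals by flags in Section \ref{flags} and construct the splitting in Section \ref{splitsub}. We then treat strata without a common factor in Section \ref{nofactor}, and those with a common factor in Section \ref{factor}. Section \ref{apps} has applications and open problems.

\subsection{The strata determined by ancestor ideals}\label{defs}
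Throughout, $k$ is algebraically closed, $R=k[x,y]$, and $1\le d\le j$. We write $\GG=\Grass(d,R_j)$, and $\cO(1)$ for its Pl\"ucker line bundle. For a space of forms $V\subset R_j$ and $m\ge0$, let $R_mV\subset R_{j+m}$ be the span of the products, and let $R_{-m}V=\{f\in R_{j-m}\mid R_mf\subset V\}$. The \emph{ancestor ideal} of $V$ is $\overline V=\bigoplus_{m\ge -j}R_mV$. By \cite[Lemma 2.2, Proposition 2.3]{I1},
\begin{equation}\label{etau}
\tau(V):=\dim R_1V-\dim V=\dim V-\dim R_{-1}V,
\end{equation}
and $\tau(V)=1$ exactly when $V$ consists of all degree-$j$ multiples of one form.

Given a sequence $H=(H_0,H_1,\ldots)$ of non-negative integers, put
\[
d_i=i+1-H_i,\qquad \rho_i=d_i-d_{i-1},
\]
with $d_i=0$ for $i<0$. So $d_i=\dim I_i$ whenever $H(R/I)=H$.

\begin{definition}
The sequence $H$ is \emph{acceptable} if $d_j=d$ and
\begin{equation}\label{eunimodal}
0\le\rho_0\le\cdots\le\rho_j=\rho_{j+1}\ge\rho_{j+2}\ge\cdots\ge1.
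\end{equation}
We then set $\tau=\rho_j$, $c=c_H=\lim_{i\to\infty}H_i$, and $\mu=\min\{i\mid d_i>0\}$. The \emph{stratum} $\Grass_H\subset\GG$ consists of the $V$ with $H(R/\overline V)=H$. We denote by $X_H$ its closure, with the reduced structure, and by $G(H)$ the scheme of all graded ideals $I$ with $H(R/I)=H$.
\end{definition}

The acceptable sequences are those that occur as $H(R/\overline V)$ for some $V\in\GG$, and then $\tau=\tau(V)$ and $c=\deg\GCD(V)$ \cite[Propositions 2.5, 2.6, Theorem 2.19]{I1}. By \eqref{eunimodal}, $H$ decreases strictly from degree $j$ until it reaches $c$. Hence $H_i=c$ for $i\ge 2j$, and $\tau=1$ if and only if $c=j+1-d$.

Fixing only the \emph{nose} $N=(H_i)_{i\le j}$ gives the level algebra stratum $\LA_N$. Fixing only the \emph{tail} $T=(H_i)_{i\ge j}$ gives the stratum $\GA_T$ of the algebras $R/(V)$.

\subsection{Background and main results}\label{main}
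Our starting point is the following theorem of A. Iarrobino.

\begin{theorem}\label{basic}\cite[Theorems 1.10, 2.17, 2.32]{I1}
Let $H$ be acceptable.
\begin{enumerate}[i.]
\item $G(H)$ is a smooth irreducible projective variety of dimension
\begin{equation}\label{edim}
c+\sum_{i\ge\mu}\rho_i(\rho_{i+1}-1).
\end{equation}
\item A space $V\in\GG$ lies in $X_H$ if and only if
\begin{equation}\label{efrontier}
\dim\overline V_i\ge d_i\ \text{ for } i\le j,\qquad \dim\overline V_i\le d_i\ \text{ for } i\ge j.
\end{equation}
\item The morphism $\pi:G(H)\to X_H$, $I\mapsto I_j$, is surjective. Over $\Grass_H$ it is an isomorphism, with inverse $V\mapsto\overline V$.
\end{enumerate}
\end{theorem}

This describes the points of $X_H$, but not its local rings. Open Problem B of \cite[\S3.2]{I1} asks about the singularities of $X_H$, and specifically whether $X_H$ is Cohen--Macaulay. The structure of the closures is raised again in \cite[\S2.1]{I2}.

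We prove the three results below; they are Theorems \ref{rational}, \ref{classify} and \ref{split}, respectively. Recall that $\pi$ is a \emph{rational resolution} if $\pi_*\cO_{G(H)}=\cO_{X_H}$ and $R^i\pi_*\cO_{G(H)}=R^i\pi_*\omega_{G(H)}=0$ for $i>0$.

\begin{uthm}[A]{\sc Rational resolution.}
Suppose $c_H=0$. Then $\pi$ is a rational resolution, and both $X_H$ and its Pl\"ucker homogeneous coordinate ring $k[X_H]$ are normal and Cohen--Macaulay. In characteristic $p>0$, the varieties $G(H)$ and $X_H$ are globally $F$-regular and $k[X_H]$ is strongly $F$-regular. In characteristic zero, $X_H$ and $k[X_H]$ have rational singularities.
\end{uthm}

\begin{uthm}[B]{\sc Classification.}
Let $H$ be any acceptable sequence.
\begin{enumerate}[i.]
\item The normalization of $X_H$ is $\PP^c\times X_{H:c}$, where $(H:c)_i=H_{i+c}-c$.
\item $X_H$ is normal if and only if $c=0$ or $\tau=1$. When $c>0$, its non-normal locus is $\{V\in X_H\mid\deg\GCD(V)>c\}$.
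\item $X_H$ is Cohen--Macaulay if and only if $c=0$, or $\tau=1$, or $d=2$.
\end{enumerate}
\end{uthm}

\begin{uthm}[C]{\sc Simultaneous splitting.}
In characteristic $p>0$, there is a Frobenius splitting of $\GG$ compatible with every $X_H$. In any characteristic, let $X,X'$ be unions of closures of strata. Then the scheme $X\cap X'$ is reduced. For $m,i>0$ we have $H^i(X,\cO(m))=0$, and $H^0(\GG,\cO(m))\to H^0(X,\cO(m))$ is onto.
\end{uthm}

The closures of $\LA_N$ and $\GA_T$ are among the $X_H$, so all three stratifications of \cite{I1} are covered (Corollary \ref{level}). Two constructions carry the proofs. The first is an explicit anticanonical section on the flag variety of $R_{2j+1}$, which does not depend on $H$ (Proposition \ref{flagsplit}). The second is an ample divisor supported on the zeros of the induced splitting (Lemma \ref{ample}); it relies on the unimodality \eqref{eunimodal}.

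Some cases were known. For $d=j$, the $X_H$ are the secant varieties of a rational normal curve, which are classically known to be arithmetically Cohen--Macaulay. A. Conca, M. Mostafazadehfard, A. K. Singh and M. Varbaro proved that their coordinate rings have rational singularities in characteristic zero and are $F$-pure in characteristic $p$ \cite{CMSV}. The $F$-regularity of these rings is the subject of a recent paper of J. Singh and N. P. Zade \cite{SZ}, and we claim no priority for $d=j$. J. Chipalkatti and A. Geramita proved projective normality, or the arithmetically Cohen--Macaulay property, for certain rank loci of level algebras, in characteristic zero and under numerical hypotheses \cite[\S4]{ChGe}.

The closest local results concern splitting loci of vector bundles on $\PP^1$. E. Larson, H. Larson and I. Vogt showed that these are normal and Cohen--Macaulay \cite{LLV}. F. Lin proved in characteristic zero that they have rational singularities when the splitting type is \emph{tame}, that is, made of two balanced parts \cite{Lin}. The nose of $H$ records the splitting type of one bundle, and away from base points the tail records that of another. So these results bear on the local structure of $\overline{\LA_N}$ and of an open part of $\overline{\GA_T}$. They do not address the two conditions together, the spaces with base points, or the Pl\"ucker embedding. Theorem A in turn removes the tameness hypothesis from Lin's theorem (Corollary \ref{loci}).

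Our method borrows from the theory of Schubert varieties. The varieties $Y_h$ of Section \ref{flags} are analogues, for a rectangular matrix, of Hessenberg varieties \cite{DPS}. Their splitting is modelled on that of V. Mehta and A. Ramanathan for $G/B\times G/B$ \cite{MR}, and on that of P. Brosnan, J. Hong and D. Lee for Lusztig varieties \cite{BHL}. The use of diagonal terms of minors follows A. Knutson \cite{Kn}. We deduce normality from connected fibres as in \cite{MS}, and global $F$-regularity from an ample boundary as in \cite{LRT}. The projection to a Grassmannian follows \cite{KLS}.

\subsection{Frobenius splittings}\label{frob}
In this section $\mathrm{char}\,k=p>0$, and $\Fr$ is the absolute Frobenius. An $\cO_X$-linear map $\phi:\Fr_*\cO_X\to\cO_X$ is a \emph{splitting} if $\phi(1)=1$. It is \emph{compatible} with a closed subscheme if it carries the ideal of that subscheme into itself. On a smooth variety, the maps $\phi$ correspond to the sections $\sigma\in H^0(X,\omega_X^{1-p})$, and we write $\phi=\phi_\sigma$ \cite[\S1.3]{BK}. A projective variety is \emph{globally $F$-regular} if the section rings of its ample line bundles are strongly $F$-regular.

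\begin{theorem}\label{facts} Let $X,X'$ be projective.
\begin{enumerate}[i.]
\item \cite[1.2.1, 1.2.5]{BK} A split scheme is reduced. It is also weakly normal: every finite birational bijection from a reduced scheme onto it is an isomorphism. Unions and scheme-theoretic intersections of compatibly split subschemes are compatibly split.
\item \cite[1.2.8]{BK} If $Y\subset X$ is compatibly split and $L$ is ample, then $H^i(Y,L)=0$ for $i>0$, and $H^0(X,L)\to H^0(Y,L)$ is onto.
\item \cite[1.1.8]{BK}, \cite[Lemma 1.2]{LRT} Let $\eta:X\to X'$ satisfy $\eta_*\cO_X=\cO_{X'}$. A splitting of $X$ induces one of $X'$, compatible with the images of all compatibly split subschemes. If $X$ is globally $F$-regular, so is $X'$.
\item \cite[Theorem 3.10]{Sm2} A smooth variety $X$ is globally $F$-regular if $\cO_X\to\Fr^e_*\cO_X(D)$ splits for some $e>0$ and some effective ample divisor $D$.
\item \cite[\S4]{Sm2} If $X$ is globally $F$-regular, then $X$ and the section rings of its ample line bundles are normal and Cohen--Macaulay, and $H^i(X,L)=0$ for $L$ nef and $i>0$.
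\end{enumerate}
\end{theorem}

The hypothesis of (iv) holds if $X$ has a splitting $\phi_\sigma$ such that $\sigma$ vanishes on the support of $D$. Indeed, the $e$-th iterate of $\phi_\sigma$ corresponds to $\sigma^{1+p+\cdots+p^{e-1}}$. For large $e$ the divisor of this section is at least $D$, so the iterate extends to $\Fr^e_*\cO_X(D)$.

We also need a standard form of Fedder's criterion.

\begin{lemma}\label{fedder}
Let $Y$ be a smooth closed subvariety of a smooth variety $X$, and let $\sigma\in H^0(X,\omega_X^{1-p})$. Let $\varpi:\Omega\to X$ be a smooth surjection from an open subset of an affine space, such that $\varpi^{-1}(Y)$ is defined by some of the coordinates $z_1,\ldots,z_r$. Suppose that, in a trivialization of $\varpi^*\omega_X$,
\[
\varpi^*\sigma\equiv(z_1\cdots z_r)^{p-1}\gamma\pmod{(z_1^p,\ldots,z_r^p)}.
\]
Then $\phi_\sigma$ is compatible with $Y$. If $\phi_{\sigma_Y}$ is the induced map on $Y$, the zero scheme of $\sigma_Y$ pulls back to the zero scheme of $\gamma$ on $\varpi^{-1}(Y)$.
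\end{lemma}
\begin{proof}
Choose local coordinates $t_1,t_2,\ldots$ on $X$ in which $Y$ has ideal $J=(t_1,\ldots,t_r)$, and let $s$ be the local expression of $\sigma$. Then $\phi_\sigma(g)=\mathrm{Tr}(sg)$, where $\mathrm{Tr}$ sends $\prod t_i^{\alpha_i}$ to $\prod t_i^{(\alpha_i+1)/p-1}$ if these exponents are integers, and to $0$ otherwise \cite[\S1.3]{BK}. The module $(J^{[p]}:J)/J^{[p]}$ is free over $\cO_Y$, with generator $(t_1\cdots t_r)^{p-1}$. If $s\in(J^{[p]}:J)$, the formula for $\mathrm{Tr}$ shows that $\phi_\sigma$ is compatible with $Y$, and that $\sigma_Y$ is the coefficient of $s$ on this generator. Frobenius powers and colon ideals commute with flat pullback. So the condition on $s$, and the ideal generated by its coefficient, can be determined after the faithfully flat map $\varpi$. There $(z_1\cdots z_r)^{p-1}$ is a generator.
\end{proof}

\section{The closures of the strata}\label{closures}
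We first realize graded ideals as flags in a single space of forms. We then split the flag variety, and carry the consequences down to $G(H)$ and $X_H$.

\subsection{Graded ideals as flags}\label{flags}
Fix $n=2j+2$. Let $\Fl$ be the variety of complete flags $0=F_0\subset\cdots\subset F_n=R_{n-1}$. Each flag gives a complete flag in $R_n$, namely
\[
F'_b=yF_b\quad(0\le b\le n),\qquad F'_{n+1}=R_n .
\]
We write $\ell_b$ for the line bundle $F'_b/F'_{b-1}$ on $\Fl$. Thus $\ell_b\cong F_b/F_{b-1}$ for $b\le n$, and $\ell_{n+1}$ is trivial.

\begin{definition}
A \emph{staircase} is a nondecreasing function $h:\{1,\ldots,n\}\to\{1,\ldots,n+1\}$ with $h(a)>a$ for all $a$. We put $h(0)=0$. Let $Y_h\subset\Fl$ be the closed subscheme defined by
\[
xF_a\subset F'_{h(a)}\qquad(1\le a\le n),
\]
and let $Z_h$ be the set of positions $(b,a)$ with $b>h(a)$ in an $(n+1)\times n$ matrix.
\end{definition}

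Let $\Omega$ be the variety of bases $g=(g_1,\ldots,g_{n+1})$ of $R_n$ with $g_1,\ldots,g_n\in yR_{n-1}$ and $g_{n+1}\in x^n+yR_{n-1}$. Setting $F'_b=\langle g_1,\ldots,g_b\rangle$ defines a smooth surjection $\varpi:\Omega\to\Fl$, on which the tautological bundles become trivial. Define an $(n+1)\times n$ matrix $M(g)$ by
\[
(x/y)\,g_a=\sum_{b=1}^{n+1}M_{ba}\,g_b\qquad(1\le a\le n).
\]

\begin{lemma}\label{chart}
The map $M$ is an open immersion of $\Omega$ into the space of $(n+1)\times n$ matrices, and $\varpi^{-1}(Y_h)$ is defined by the coordinates $M_{ba}$ with $(b,a)\in Z_h$. The scheme $Y_h$ is a smooth irreducible variety of dimension $\sum_a(h(a)-a-1)$.
\end{lemma}
\begin{proof}
Let $P$ be the group of automorphisms of $R_n$ that preserve $yR_{n-1}$ and act trivially on the quotient. It has dimension $n(n+1)$ and acts simply transitively on $\Omega$. For $\psi\in P$ we have $M(\psi g)=M(g)$ exactly when $\psi$ commutes with $x/y:yR_{n-1}\to R_n$. The same condition on $\psi\in\mathrm{Lie}\,P$ describes the kernel of the differential of $M$.

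Such a $\psi$ satisfies $\psi(x^ay^{n-a})=(x/y)^a\psi(y^n)$ for $a\le n$. Taking $a=n$ shows that $y^n$ divides $\psi(y^n)$, so $\psi$ is a scalar. Its action on the quotient forces $\psi=1$ in the group, and $\psi=0$ in the Lie algebra. So $M$ is injective, with injective differential, between smooth varieties of the same dimension. It is therefore an open immersion.

The equations of $\varpi^{-1}(Y_h)$ restate the definition. The flag $F_a=y^{n-a}R_{a-1}$ satisfies $xF_a\subset F'_{a+1}$, so it lies on every $Y_h$. Hence $\varpi^{-1}(Y_h)$ is a nonempty open subset of a linear space, and $Y_h$ is smooth and irreducible, of dimension $\binom n2-\sum_a(n+1-h(a))=\sum_a(h(a)-a-1)$.
\end{proof}

For acceptable $H$, call the interval $B_i=\{d_{i-1}+1,\ldots,d_i\}$ the $i$-th \emph{block}. It has $\rho_i$ elements. Define a staircase $h_H$ by $h_H(a)=d_{i+1}$ for $a\in B_i$ with $i\le n-2$, and $h_H(a)=n+1$ for $a>d_{n-2}$.

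\begin{lemma}\label{ideals}
A flag $F$ lies on $Y_{h_H}$ if and only if there is an ideal $I\in G(H)$ with
\begin{equation}\label{eflagideal}
F_{d_i}=y^{n-1-i}I_i\qquad(0\le i\le n-1).
\end{equation}
The rule $F\mapsto I$ is a surjective morphism $Y_{h_H}\to G(H)$.
\end{lemma}
\begin{proof}
The conditions defining $Y_{h_H}$ amount to $xF_{d_i}\subset yF_{d_{i+1}}$ for $i\le n-2$. By descending induction they force $y^{n-1-i}$ to divide $F_{d_i}$, so \eqref{eflagideal} defines subspaces $I_i\subset R_i$. The inclusions $F_{d_i}\subset F_{d_{i+1}}$ and $xF_{d_i}\subset yF_{d_{i+1}}$ then say that $yI_i\subset I_{i+1}$ and $xI_i\subset I_{i+1}$. Since $H_{n-2}=H_{n-1}=c$, we have $\tau(I_{n-2})=1$, so $I_{n-2}=fR_{n-2-c}$ for some form $f$. The sequence therefore extends uniquely to an ideal in $G(H)$, by $I_i=fR_{i-c}$ for $i\ge n$.

Conversely, for $I\in G(H)$, every flag refining \eqref{eflagideal} satisfies the conditions. The map is a morphism because $Y_{h_H}$ is reduced, so that the $I_i$ form subbundles of the $R_i$.
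\end{proof}

\subsection{A splitting compatible with all the strata}\label{splitsub}
For $1\le u\le n$, let $\theta_u$ be the determinant of the map of rank-$u$ bundles
\[
x:F_u\longrightarrow R_n/yF_{n+1-u}.
\]
It is a section of $(\det F_u\otimes\det F_{n+1-u})^{-1}$. So $\theta=\theta_1\cdots\theta_n$ is a section of $\bigotimes_u(\det F_u)^{-2}\cong\omega_{\Fl}^{-1}$.

\begin{definition}
A \emph{corner} of a staircase $h$ is a triple $(a,b,r)$ with $0\le a<b$, $r\ge1$, and
\[
h(a)\le b,\qquad h(a+1)=\cdots=h(a+r)=b+r.
\]
Its \emph{corner section} on $Y_h$ is the determinant of $x:F_{a+r}/F_a\to F'_{b+r}/F'_b$.
\end{definition}

A corner section pulls back to the minor of $M$ in rows $b+1,\ldots,b+r$ and columns $a+1,\ldots,a+r$. This square avoids $Z_h$, so the section is nonzero by Lemma \ref{chart}.

\begin{proposition}\label{flagsplit}
Let $\mathrm{char}\,k=p>0$. A nonzero multiple of $\theta^{p-1}$ splits $\Fl$ compatibly with every $Y_h$. The section of $\omega_{Y_h}^{1-p}$ that gives the induced splitting vanishes wherever a corner section of $h$ does.
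\end{proposition}
\begin{proof}
Up to a unit, $\theta_u$ pulls back to the $u\times u$ minor $\Delta_u$ in the lower left corner of $M$. The main diagonals of these $n$ squares contain each position $(b,a)$ with $b>a$ exactly once. In particular they contain each position of $Z_h$ exactly once.

For $\zeta=(b,a)\in Z_h$, let $Q_\zeta=\{(b',a')\mid b'\ge b,\ a'\le a\}$. This rectangle lies in $Z_h$, since $h$ is nondecreasing. Give each variable $M_{b'a'}$ a weight, equal to the number of rectangles $Q_\zeta$ that contain $(b',a')$. The weight is positive on $Z_h$ and zero elsewhere.

Suppose $Q_\zeta$ meets the square of $\Delta_u$ in $\alpha$ rows and $\beta$ columns. Every term of $\Delta_u$ has at least $\max\{0,\alpha+\beta-u\}$ factors in $Q_\zeta$, and the diagonal term has exactly that many. So the diagonal term has least weight, and another term has the same weight only if it has the same number of factors in every $Q_\zeta$. By induction on the size of $Q_\zeta$, these numbers determine which positions of $Z_h$ the term uses. The terms of least weight are therefore exactly those that use the same positions of $Z_h$ as the diagonal.

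Their sum is $z_u\Gamma_u$. Here $z_u$ is the product of the diagonal variables in $Z_h$. To obtain $\Gamma_u$, delete the rows and columns of those variables from the square, set the remaining variables of $Z_h$ to zero, and take the determinant. We have $\Gamma_u\ne0$, as its diagonal term survives.

Put $\Gamma=\prod\Gamma_u$ and $z=\prod z_u=\prod_{\zeta\in Z_h}M_\zeta$. Then $\prod\Delta_u=z\Gamma+(\text{terms of greater weight})$. A monomial of greater weight than $z^{p-1}$ is divisible by $M_\zeta^p$ for some $\zeta\in Z_h$. Hence
\begin{equation}\label{ekey}
(\Delta_1\cdots\Delta_n)^{p-1}\equiv z^{p-1}\Gamma^{p-1}\pmod{(M_\zeta^p\mid\zeta\in Z_h)}.
\end{equation}
By Lemmas \ref{fedder} and \ref{chart}, $\phi=\phi_{\theta^{p-1}}$ is compatible with $Y_h$. The induced map on $Y_h$ is nonzero, and its divisor pulls back to that of $\Gamma^{p-1}$.

For $h(a)=a+1$, the variety $Y_h$ is a single reduced point. The map induced on this point is nonzero, so the constant $\phi(1)\in H^0(\Fl,\cO)=k$ is nonzero. After rescaling, $\phi$ is a splitting.

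Finally, let $(a,b,r)$ be a corner of any $h$. The diagonal of its square lies on the diagonal of $\Delta_u$ for $u=n+1-(b-a)$. Since $h(a)\le b$ and $h(a+r)=b+r$, setting the variables of $Z_h$ to zero makes the square of $\Delta_u$ block upper triangular, with the corner square as a diagonal block. No row or column of that block is deleted in forming $\Gamma_u$. So the corner minor divides $\Gamma_u$, which proves the last assertion.
\end{proof}

\begin{theorem}\label{split}
In characteristic $p>0$, $\GG$ has a splitting compatible with every $X_H$. In any characteristic, if $X$ and $X'$ are unions of varieties $X_H$, then $X\cap X'$ is reduced; and for $m,i>0$, the group $H^i(X,\cO(m))$ vanishes and $H^0(\GG,\cO(m))\to H^0(X,\cO(m))$ is onto.
\end{theorem}
\begin{proof}
Embed $\GG$ in $\Grass(d,R_{n-1})$ by $V\mapsto y^{n-1-j}V$. By Lemma \ref{ideals} and Theorem \ref{basic}(iii), the projection $\Fl\to\Grass(d,R_{n-1})$, $F\mapsto F_d$, maps $Y_{h_H}$ onto $X_H$. By Proposition \ref{flagsplit} and Theorem \ref{facts}(iii), one splitting of $\Grass(d,R_{n-1})$ is compatible with all the $X_H$. It is then compatible with their union $\GG$, and we restrict it to $\GG$. The other assertions follow in characteristic $p$ from Theorem \ref{facts}(i),(ii).

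The incidence conditions defining $G(H)$ give a projective model over $\mathbb Z$. Let $\mathcal X_H$ be its scheme-theoretic image in the Grassmannian over $\mathbb Z$. The geometric fibres of $\mathcal X_H$ are reduced in characteristic zero, and hence in all large characteristics, so these fibres are the varieties $X_H$. The same holds for finite unions. The assertions now pass to characteristic zero by semicontinuity \cite[\S1.6]{BK}.
\end{proof}

\subsection{Strata without a common factor}\label{nofactor}
In this section $c_H=0$, so the blocks $B_\mu,\ldots,B_n$ partition $\{1,\ldots,n+1\}$. For $a\in B_i$ with $i<n$, set
\begin{equation}\label{eh}
h(a)=\begin{cases}
a+\rho_i&\text{if } i<j,\\
d_{j+1}&\text{if } i=j,\\
\max\{d_i,\ a+\rho_{i+1}\}&\text{if } i>j.
\end{cases}
\end{equation}
By \eqref{eunimodal}, $d_i\le h(a)\le d_{i+1}$ for $a\in B_i$. It follows that $h$ is a staircase and that $h\le h_H$. Put $Y=Y_h$, and let $\eta:Y\to G(H)$ be the restriction of the morphism of Lemma \ref{ideals}.

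\begin{lemma}\label{push}
The morphism $\eta$ is surjective, and $\eta_*\cO_Y=\cO_{G(H)}$.
\end{lemma}
\begin{proof}
For $I\in G(H)$ let $W_i=I_i/yI_{i-1}$, a space of dimension $\rho_i$, and let $\xi_i:W_i\to W_{i+1}$ be multiplication by $x$. A flag refining \eqref{eflagideal} is the same as a complete flag in each $W_i$. In these terms the conditions \eqref{eh} read as follows.
\begin{enumerate}[a.]
\item For $i<j$, the map $\xi_i$ sends the member of dimension $r$ into the member of dimension $r$, for each $r\le\rho_i$.
\item For $i=j$ there is no condition.
\item For $i>j$, the map $\xi_i$ sends the member of codimension $r$ into the member of codimension $r$, which is taken to be zero if $r\ge\rho_{i+1}$.
\end{enumerate}
The rank of $\xi_i$ is $\dim(R_1I_i/yI_i)=\tau(I_i)$. Suppose $I=\overline V$ with $V\in\Grass_H$. Then $\xi_i$ is injective for $i<j$ by \eqref{etau}, and surjective for $i>j$ because $I_{i+1}=R_1I_i$. A point of the fibre is therefore given by two independent choices: a complete flag in $W_j$ refining the images of the earlier $W_i$, and a complete flag in $W_{j+1}$ refining the kernels of the maps to the later $W_i$.

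These images and kernels are subbundles over $\Grass_H$. So over this dense open subset of $G(H)$, the map $\eta$ is a Zariski locally trivial bundle of products of flag varieties. Hence $\eta$ is surjective, and $k(G(H))$ is algebraically closed in $k(Y)$. As $G(H)$ is normal, Stein factorization gives $\eta_*\cO_Y=\cO_{G(H)}$.
\end{proof}

\begin{lemma}\label{ample}
Some product of powers of corner sections of $h$ is a section of an ample line bundle on $Y$.
\end{lemma}
\begin{proof}
Label the elements of $B_i$ by $r=1,\ldots,\rho_i$ as follows:
\[
[i,r]=d_{i-1}+r\ \text{ if } i\le j,\qquad [i,r]=d_i+1-r\ \text{ if } i>j.
\]
For $1\le r\le\tau$, the $r$-th \emph{strand} is the set of all $[i,r]$. By \eqref{eunimodal}, its indices $i$ form an interval containing $j$ and $j+1$. The strands are nested: as $r$ increases, the first element of the strand strictly increases and its last element strictly decreases.

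We use two kinds of corners. If $i\ne j$ and both $a=[i,r]$ and $b=[i+1,r]$ are defined, then $h(a-1)<h(a)=b$. So $(a-1,b-1,1)$ is a corner, and it gives a section
\[
\epsilon_{i,r}\ \text{ of }\ \ell_{[i+1,r]}\otimes\ell_{[i,r]}^{-1}.
\]
For $1\le r\le\tau$, the triple $(d_{j-1},d_{j+1}-r,r)$ is a corner, because $h(d_{j-1})\le d_j\le d_{j+1}-r$. It gives a section
\[
\delta_r\ \text{ of }\ \bigotimes_{u\le r}\ell_{[j+1,u]}\otimes\ell_{[j,u]}^{-1}.
\]

\noindent{\it Claim.} There are integers $\lambda_1>\cdots>\lambda_d>0>\lambda_{d+1}>\cdots>\lambda_{n+1}$ whose sum over each strand is zero.

\smallskip\noindent{\it Proof of Claim.} Start with any integers satisfying the inequalities, and correct the strands in the order $r=\tau,\ldots,1$. Let $S$ be the current sum over strand $r$. If $S<0$, add $|S|$ to every $\lambda_a$ with $a$ at most the first element of the strand. If $S>0$, subtract $S$ from every $\lambda_a$ with $a$ at least its last element. This preserves the inequalities and makes the sum zero. By nesting, it does not alter the strands already corrected. The Claim follows.

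\smallskip
Put $m_{i,r}=\sum_{u\le i}\lambda_{[u,r]}$, and $m_{j,\tau+1}=0$. Along a strand the $\lambda$'s are first positive and then negative, with total zero, so $m_{i,r}\ge0$. Also $m_{j,r}\ge m_{j,r+1}$, since each summand $\lambda_{[u,r+1]}$ of the latter is less than the summand $\lambda_{[u,r]}$ of the former, and all summands are positive. Therefore
\[
\prod_{r=1}^\tau\delta_r^{\,m_{j,r}-m_{j,r+1}}\prod_{i\ne j,\ r}\epsilon_{i,r}^{\,m_{i,r}}
\]
is a nonzero regular section of
\[
\bigotimes_{i,r}\bigl(\ell_{[i+1,r]}\otimes\ell_{[i,r]}^{-1}\bigr)^{m_{i,r}}
=\bigotimes_{a=1}^{n+1}\ell_a^{-\lambda_a}
\cong\bigotimes_{a=1}^{n-1}(\det F_a)^{-(\lambda_a-\lambda_{a+1})}.
\]
The first product runs over pairs of consecutive elements of a strand. It telescopes as shown because each strand has sum zero. The last bundle is ample on $\Fl$, since $\lambda$ is strictly decreasing.
\end{proof}

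\begin{lemma}\label{connected}
The fibres of $\pi:G(H)\to X_H$ are connected.
\end{lemma}
\begin{proof}
Let $V\in X_H$ and $J=\overline V$. An ideal $I\in G(H)$ has $I_j=V$ if and only if $I_i\subset J_i$ for $i\le j$ and $I_i\supset J_i$ for $i\ge j$. So the fibre is the product of the space of choices of $(I_i)_{i\le j}$ and the space of choices of $(I_i)_{i\ge j}$. We build each factor from its far end towards degree $j$.

For the first factor, start with $I_{\mu-1}=0$. Suppose the components up to degree $i<j$ have been chosen. Then $R_1I_i\subset J_{i+1}$, and by \eqref{etau}, \eqref{eunimodal} and \eqref{efrontier},
\[
\dim R_1I_i=2d_i-\dim R_{-1}I_i\le2d_i-d_{i-1}\le d_{i+1}\le\dim J_{i+1}.
\]
So the choices of $I_{i+1}$ between $R_1I_i$ and $J_{i+1}$ form a nonempty Grassmannian.

For the second factor, start with $I_i=R_i$ for $i\ge n$. Suppose the components down to degree $i>j$ have been chosen. Then $J_{i-1}\subset R_{-1}I_i$, and
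\[
\dim R_{-1}I_i=2d_i-\dim R_1I_i\ge2d_i-d_{i+1}\ge d_{i-1}\ge\dim J_{i-1}.
\]
So the choices of $I_{i-1}$ between $J_{i-1}$ and $R_{-1}I_i$ also form a nonempty Grassmannian.

Each factor is thus the top of a tower of proper surjections with connected fibres, based at a point. Hence each is connected.
\end{proof}

\begin{theorem}\label{rational}
Let $H$ be acceptable, with $c_H=0$.
\begin{enumerate}[A.]
\item The map $\pi$ is a rational resolution, and $X_H$ and $k[X_H]$ are normal and Cohen--Macaulay.
\item In characteristic $p>0$, $G(H)$ and $X_H$ are globally $F$-regular, and $k[X_H]$ is strongly $F$-regular.
\item In characteristic zero, $X_H$ and $k[X_H]$ have rational singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
First let $\mathrm{char}\,k=p>0$. By Proposition \ref{flagsplit} and Lemma \ref{ample}, the smooth variety $Y$ is split by a section that vanishes on the support of an effective ample divisor. So $Y$ is globally $F$-regular, by Theorem \ref{facts}(iv) and the observation following it. By Lemma \ref{push} and Theorem \ref{facts}(iii), so is $G(H)$.

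Consider the Stein factorization $G(H)\to X'\to X_H$. The finite map $X'\to X_H$ is birational by Theorem \ref{basic}(iii), and bijective by Lemma \ref{connected}. It is an isomorphism, because $X_H$ is split (Theorem \ref{split}) and so weakly normal. Thus $\pi_*\cO_{G(H)}=\cO_{X_H}$, and $X_H$ is globally $F$-regular. Since $\GG$ is projectively normal, Theorem \ref{split} gives
\[
k[X_H]=\bigoplus_{m\ge0}H^0(X_H,\cO(m)).
\]
This proves (B). By Theorem \ref{facts}(v), $X_H$ and $k[X_H]$ are normal and Cohen--Macaulay.

For $i>0$ and $m\gg0$, the sheaf $R^i\pi_*\cO_{G(H)}\otimes\cO(m)$ is globally generated, and by the Leray spectral sequence its space of sections is $H^i(G(H),\pi^*\cO(m))$. This is zero, as $\pi^*\cO(m)$ is nef. Hence $\mathbf R\pi_*\cO_{G(H)}=\cO_{X_H}$. As $X_H$ is Cohen--Macaulay, Grothendieck duality gives $\mathbf R\pi_*\omega_{G(H)}=\omega_{X_H}$. This proves (A) in characteristic $p$.

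In characteristic zero, use the models over $\mathbb Z$ from the proof of Theorem \ref{split}. After inverting finitely many primes, the sheaves $\pi_*\cO/\cO$ and $R^i\pi_*\cO$ ($i>0$) are flat over the base, and their formation commutes with base change. They vanish modulo all large primes, so they vanish in characteristic zero. Hence $X_H$ has rational singularities, and $\pi$ is a rational resolution.

Likewise, the homogeneous coordinate ring of $\mathcal X_H$ has reduced geometric fibres in all large characteristics. These fibres are therefore the strongly $F$-regular rings of (B). So $k[X_H]$ is of $F$-rational type, and has rational singularities by \cite[Theorem 4.3]{Sm1}. In particular it is normal and Cohen--Macaulay.
\end{proof}

\begin{example}\label{notsemismall}
Open Problem B of \cite{I1} describes $\pi$ as semismall, but this does not hold in general. Let $d=j=4$ and $H=(1,2,3,2,1,0,\ldots)$, so that $X_H=\GG=\PP^4$. For a linear form $l$, the fibre over $V=lR_3$ consists of the two-dimensional subspaces $I_3\subset lR_2$, and so is a projective plane. Such $V$ form a curve, and $1+2\cdot2>4$.
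\end{example}

\subsection{Strata with a common factor}\label{factor}
Now let $c=c_H$ be arbitrary, and put $q=j+1-d$. If $\tau\ge2$, the sequence $(H:c)_i=H_{i+c}-c$ is acceptable for $(d,j-c)$ and is eventually zero. If $\tau=1$, then $c=q$, and we let $X_{H:c}$ be the point $\Grass(d,R_{d-1})$.

\begin{theorem}\label{classify}
Let $H$ be acceptable.
\begin{enumerate}[i.]
\item The map $\nu:\PP(R_c)\times X_{H:c}\to X_H$, $(f,W)\mapsto fW$, is the normalization.
\item If $c>0$, then $X_H$ is normal at $V$ exactly when $\deg\GCD(V)=c$. The variety $X_H$ is normal if and only if $c=0$ or $\tau=1$; in the latter case $X_H\cong\PP^q$.
\item $X_H$ is Cohen--Macaulay if and only if $c=0$, or $\tau=1$, or $d=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\overline{fW}=f\overline W$. So by \eqref{efrontier}, $fW\in X_H$ if and only if $W\in X_{H:c}$. Every $V\in X_H$ has $\deg\GCD(V)\ge c$, and the fibre of $\nu$ over $V$ is the set of degree-$c$ divisors of $\GCD(V)$, up to scalars. Thus $\nu$ is finite and surjective.

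On the dense open set where $\deg\GCD(V)=c$, we recover in turn
\[
fR_{n-c}=R_{n-j}V,\qquad\langle f\rangle=R_{c-n}(fR_{n-c}),\qquad W=\{w\mid fw\in V\}.
\]
These are images and kernels of bundle maps of constant rank on a reduced scheme. So $\nu$ is an isomorphism over this set. Its source is normal by Theorem \ref{rational}, which proves (i).

Suppose $c>0$ and $V=gW\in X_H$ with $\deg g>c$. Then $V$ is a limit of spaces $g'W$ in the same stratum, with $g'$ squarefree. These have more than one preimage under $\nu$. The non-normal locus is closed, so it contains $V$. Finally, by \eqref{efrontier} every $X_H$ contains the spaces $gR_{d-1}$ with $\deg g=q$, and these have the largest possible common factor. As $c=q$ exactly when $\tau=1$, this proves (ii).

For (iii), the cases $c=0$ and $\tau=1$ are settled by Theorem \ref{rational} and by (ii). We assume from now on that $0<c<q$, so $d\ge\tau\ge2$.

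\smallskip\noindent{\it The case $d=2$.} Here $d_{j-1}=0$ and $d_{j+m}=\min\{2+2m,\ j+m+1-c\}$. So $X_H$ is the set of all pencils with $\deg\GCD(V)\ge c$, which has codimension $c$ in $\GG$. It is the locus where
\[
R_{j-c}\otimes V\to R_{2j-c}
\]
fails to be injective. The expected codimension of that locus is $(2j-c+1)-2(j-c+1)+1=c$. So the scheme $D$ defined by the maximal minors is Cohen--Macaulay \cite{EN}.

Let $V=\langle fu,fv\rangle$, with $\deg f=c$ and $u,v$ coprime. The kernel of the map is spanned by $v\otimes fu-u\otimes fv$, and its cokernel has dimension $c$. A first-order deformation $\langle fu+\varepsilon u',fv+\varepsilon v'\rangle$ is tangent to $D$ exactly when $vu'-uv'$ vanishes in the cokernel. Since $uR_j+vR_j=R_{2j-c}$, this imposes $c$ independent conditions. Thus $D$ is generically smooth. Being Cohen--Macaulay, it is reduced, and $D=X_H$.

\smallskip\noindent{\it The case $d\ge3$.} Put $s=q-c$, so $1\le s<q$. We first bound the dimension. We have $\sum_{i\ge j}(\rho_{i+1}-1)=s$, and $\rho_i\ge2$ whenever the $i$-th summand is nonzero. So the terms with $i\ge j$ in \eqref{edim} add up to at least $2s$, and to more if $\tau\ge3$. If $\tau=2$, then $d_{j-1}=d-2>0$, and the term $i=j-1$ is positive. In both cases
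\begin{equation}\label{ebig}
\dim X_H\ge c+2s+1=q+s+1.
\end{equation}

Let $g=l_1\cdots l_q$, where $l_i=x-\alpha_iy$ and the $\alpha_i$ are distinct. Let $A$ be the completed local ring of $X_H$ at $V_0=gR_{d-1}$. The common zero scheme in $\PP^1_A$ of the universal space of forms is finite over $A$, and its closed fibre consists of $q$ reduced points. By completeness and Nakayama's lemma, it is a disjoint union of schemes $\Spec A/\mathfrak a_i$, $1\le i\le q$. The degree of the common factor at a prime $\mathfrak p$ is the number of $i$ with $\mathfrak a_i\subset\mathfrak p$.

In particular, $\mathfrak a=\sum\mathfrak a_i$ defines set-theoretically the stratum with $\tau=1$, so $\dim A/\mathfrak a=q$. If $A$ were Cohen--Macaulay, $\mathfrak a$ would have grade at least $s+1$ by \eqref{ebig}. It therefore suffices to show that $H^s_{\mathfrak a}(A)\ne0$.

Let $U_i=\Spec A\setminus\Spec A/\mathfrak a_i$ and $U=\bigcup U_i$. The common factor has degree at least $c$ everywhere, so any $s+1$ of the $U_i$ have empty intersection. Let $K$ be the simplicial complex of subsets of $\{1,\ldots,q\}$ with at most $s$ elements. Regarding simplicial cochains as constant \v Cech cochains, we obtain maps
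\[
H^{s-1}(K,k)\to H^{s-1}(U,\cO)\to H^s_{\mathfrak a}(A).
\]
The composite factors through a map $\kappa:\widetilde H^{s-1}(K,k)\to H^s_{\mathfrak a}(A)$ on reduced cohomology. The source of $\kappa$ has dimension $\binom{q-1}{s}>0$. We show that $\kappa$ is injective by restricting to an explicit family.

Let $\Sigma\subset\mathbb A^q$ be the union of the coordinate $s$-planes. For $t\in\Sigma$ put
\[
V_t=ygR_{d-2}\oplus\Bigl\langle x^{d-1}g+y^d\sum_{i=1}^qt_i\,g/l_i\Bigr\rangle .
\]
At $t=0$ this is $V_0$. The last generator is not divisible by $y$, so $\dim V_t=d$ and $\GCD(V_t)=\prod_{t_i=0}l_i$, which has degree at least $c$. For $m\ge1$,
\begin{align*}
\dim R_{-m}V_t&\ge\max\{0,\ d-1-m\}\ge d_{j-m},\\
\dim R_mV_t&\le\min\{d+2m,\ j+m+1-c\}\le d_{j+m},
\end{align*}
where the inequalities on the right follow from \eqref{eunimodal} and $\tau\ge2$. By \eqref{efrontier}, $t\mapsto V_t$ is a morphism $\Sigma\to X_H$.

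It induces a local homomorphism from $A$ to the completion of $k[\Sigma]$ at $\mathfrak m=(t_1,\ldots,t_q)$, under which $U_i$ pulls back to $\{t_i\ne0\}$. So we have a map $H^s_{\mathfrak a}(A)\to H^s_{\mathfrak m}(k[\Sigma])$. Its composite with $\kappa$ is induced by the inclusion of the constant cochains in the augmented \v Cech complex of $k[\Sigma]$ on $t_1,\ldots,t_q$. That complex is $\mathbb Z^q$-graded, and its part of degree zero is precisely the augmented cochain complex of $K$, as in Hochster's formula \cite[\S5.3]{BH}. This part is a direct summand, so the composite is injective. Hence $H^s_{\mathfrak a}(A)\ne0$, and $X_H$ is not Cohen--Macaulay.
\end{proof}

\begin{example}
For $(d,j)=(4,5)$ there are four strata, tabulated in \cite[\S2.3]{I1}. Their closures form a chain, with dimensions $8,7,5,2$. The first two have $c=0$, and Theorem \ref{rational} applies to them. The last is $\PP^2$. The third has $H=(1,2,3,4,3,2,1,1,\ldots)$ and is neither normal nor Cohen--Macaulay. Dually, it consists of the lines in $\PP^5$ that meet a rational normal quintic. At a general secant line it has two branches, which meet in codimension three. Here $s=1$, and the last part of the proof reduces to Hartshorne's connectedness theorem.
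\end{example}

\section{Level algebras, Waring loci, splitting loci}\label{apps}
In Section \ref{levelsub} we specialize to the two coarser stratifications and to the simultaneous Waring problem. In Section \ref{locisub} we turn to vector bundles on $\PP^1$, and list some questions that remain.

\subsection{Level algebras and the simultaneous Waring problem}\label{levelsub}
Part (iii) below answers Open Problem C of \cite[\S3.2]{I1}. We write $\Grass_\tau$ for the locus in $\GG$ where $\tau(V)=\tau$.

\begin{corollary}\label{level}
Let $N$ and $T$ be the nose and the tail of an acceptable sequence $H$.
\begin{enumerate}[i.]
\item $\overline{\LA_N}$ is projectively normal and arithmetically Cohen--Macaulay. It is globally $F$-regular in characteristic $p$, and has rational singularities in characteristic zero.
\item The same holds for $\overline{\GA_T}$ if $c=0$ or $\tau=1$. Otherwise $\overline{\GA_T}$ is not normal, and it is Cohen--Macaulay exactly when $d=2$.
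\item $\LA_N$ and $\GA_T$ meet transversely in $\Grass_\tau$.
\end{enumerate}
\end{corollary}
\begin{proof}
Extend $N$ by $H'_{j+m}=\max\{0,\ q-(\tau-1)m\}$. This is the smallest tail possible with nose $N$, so \eqref{efrontier} gives $\overline{\LA_N}=X_{H'}$. We have $c_{H'}=0$ unless $\tau=1$. In the same way $\overline{\GA_T}=X_{H''}$, where $H''$ has tail $T$ and $d''_{j-m}=\max\{0,\ d-\tau m\}$. When $\tau=1$, both closures are $\PP^q$, and by Theorem \ref{split} their coordinate ring is a Veronese ring. So (i) and (ii) follow from Theorems \ref{rational} and \ref{classify}.

The variety $\Grass_\tau$ is open in the variety of graded ideals with Hilbert function $(1,\ldots,j,q,q+1-\tau,0,\ldots)$, which is smooth \cite[Theorem 1.10]{I1}. The strata $\LA_N$ and $\GA_T$ are smooth, and their set-theoretic intersection $\Grass_H$ is smooth of the expected dimension \cite[Theorem 2.17, Corollary 2.18]{I1}. By Theorem \ref{split} the intersection is reduced, so it is transverse.
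\end{proof}

For $q\le m\le j$, let $\mathrm{Sec}_m=\{V\in\GG\mid\overline V_m\ne0\}$. In characteristic zero or greater than $j$, apolarity identifies $\mathrm{Sec}_m$ with the variety of $q$-dimensional spaces of binary forms of degree $j$ that have a simultaneous generalized additive decomposition of length at most $m$ \cite[\S3.1]{I1}. Its dimension is computed in \cite{ChGe}.

\begin{corollary}
Every $\mathrm{Sec}_m$ has the properties listed in Corollary \ref{level}(i).
\end{corollary}
\begin{proof}
It is the image of the Grassmann bundle $\{(f,V)\mid fR_{j-m}\subset V\}$ over $\PP(R_m)$, so it is closed and irreducible. It is a finite union of strata $\LA_N$, so it is the closure of one of them.
\end{proof}

\subsection{Vector bundles on the line; open problems}\label{locisub}
A \emph{splitting locus} is the reduced closure, in the stack of vector bundles on $\PP^1$, of the locus of bundles with a given splitting type. The next result extends \cite[Theorem 1]{Lin} from tame types to all types. Splitting loci are related to opposite Schubert varieties in affine Grassmannians, so the work of S. Kumar and K. Schwede on Richardson varieties \cite{KS} should offer another route to this corollary.

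\begin{corollary}\label{loci}
Every splitting locus has rational singularities in characteristic zero, and has a strongly $F$-regular smooth cover in characteristic $p>0$.
\end{corollary}
\begin{proof}
The statement is local near a given bundle. After twisting, we may assume that the bundle is ample, of rank $d-1$ and degree $j\ge d$. Let $\widetilde U$ be the frame bundle over the open set of $V\in\GG$ with no common factor. A basis of such a $V$ gives an exact sequence
\[
0\to\cO_{\PP^1}(-j)\to\cO_{\PP^1}^{\,d}\to\mathcal E\to0.
\]
In this way $\widetilde U$ parametrizes ample bundles $\mathcal E$ of rank $d-1$ and degree $j$, together with $d$ generating sections and an identification of the kernel with $\cO_{\PP^1}(-j)$.

As $H^1(\mathcal E)=0$, the variety $\widetilde U$ is a $k^*$-torsor over an open subset of a vector bundle on the stack of ample bundles. So it is smooth over that stack. It is also surjective onto it, since a globally generated bundle of rank $d-1$ on a curve is generated by $d$ sections.

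We have $h^0(\mathcal E^*(m))=d(m+1)-\dim R_mV$ for $m\ge0$, so the splitting type of $\mathcal E$ and the tail of $V$ determine each other. Closure commutes with smooth pullback. Each splitting locus therefore pulls back to the frame bundle over an open subset of some $\overline{\GA_T}$ with $c=0$. Now apply Corollary \ref{level}(ii).
\end{proof}

\subsubsection{Open problems}
\begin{enumerate}[A.]
\item We have worked with the reduced structure on $X_H$. Do the minors expressing \eqref{efrontier} generate its ideal sheaf? By Theorem \ref{split}, it would suffice to show that each single rank condition defines a reduced scheme.
\item For which $H$ is $\pi$ semismall (compare Example \ref{notsemismall})? What is the intersection cohomology of $X_H$?
\item When $c_H=0$, which strata lie in the singular locus of $X_H$, and when is $X_H$ Gorenstein?
\end{enumerate}

\end{document}
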